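\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{The Wulff construction for the Ising model in an ergodic medium}
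\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ising model on $\Z^d$, $d\ge2$, with bounded, stationary and ergodic ferromagnetic couplings whose support has at most one infinite component. At every temperature where surface tension is positive, and for almost every medium, we prove a large deviation principle of surface order for the magnetization profile, and the Wulff construction. The latter was known for independent couplings under slab percolation, outside two countable sets of temperatures. We also show that both sets are empty: the infinite volume Fortuin--Kasteleyn measure is always unique and, for independent couplings, surface tension is continuous in the temperature and its lower deviations always have at least a surface order cost.
\end{abstract}

\maketitle

The equilibrium shape of a droplet in the Ising model was derived in \cite{DKS} in the plane at low temperature, and in \cite{B99,CP} in higher dimensions; see \cite{BIV} for a review. The higher dimensional proofs rest on Pisztora's coarse graining \cite{P}, which needs percolation in slabs and uniqueness of the Fortuin--Kasteleyn (FK) measure. For constant couplings Bodineau verified both conditions below the critical temperature \cite{B05,B06}.

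Wouts carried this program over to independent random couplings \cite{W08,W09}. His Wulff theorem holds when the inverse temperature $\beta$ exceeds the slab percolation threshold $\hat\beta_c$ and avoids a countable set $\mathcal N$. It holds in probability with respect to the medium, and almost surely if $\beta$ also avoids a second countable set $\mathcal N_I$. Independence enters both the coarse graining and the control of surface tension. For merely ergodic media, the results we know of concern the homogenization of interfacial energies without thermal fluctuations, see for instance \cite{ACR,M}.

Here we prove the almost sure theorem in ergodic media. No mixing or lattice symmetry is assumed, and the only condition on $\beta$ is that the Wulff crystal have positive volume. Peierls' argument is not available, as the bad regions of an ergodic medium may form arbitrarily large surfaces. We replace it with the following observation. If two phases could share a cube at a low cost, however intricately mixed, then an interface could be moved independently in each of them, and by the FKG inequality it would cost less than surface tension allows.

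Section \ref{s-results} contains the definitions and results. Uniqueness of the FK measure is proved in Section \ref{s-unique}, surface tension is studied in Section \ref{s-tau} and phase coexistence in Section \ref{s-phco}. Section \ref{s-iid} returns to independent couplings.

\section{The model and our main results}\label{s-results}

\subsection{The Ising model in an ergodic medium}

Let $d\ge2$. For $V\subset\Z^d$, $E(V)$ is the set of nearest neighbor edges with both ends in $V$. For $U\subset\R^d$ we write $U_N=NU\cap\Z^d$, and $|U|$ for the volume of $U$. Cubes have their sides parallel to the axes. We set $\Lambda_N=\{0,\dots,N-1\}^d$ and $\hat\Lambda_N=\{-N,\dots,N\}^d$.

The couplings $J\in[0,1]^{E(\Z^d)}$ have law $\PP$. Throughout the paper we assume:
\begin{itemize}
\item[(H)] $\PP$ is invariant and ergodic under the translations of $\Z^d$, and almost surely the graph $\{e:J_e>0\}$ has at most one infinite component.
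\end{itemize}
This covers i.i.d.\ couplings \cite{BK} and all ergodic laws with $J_e>0$. The second half of (H) rules out disjoint infinite networks, which would choose their phases independently.

For a finite $\Lambda$, the measure $\mu^{J,+}_\Lambda$ gives to $\sigma\in\{\pm1\}^{\Z^d}$, equal to $+1$ outside $\Lambda$, a weight proportional to $\exp(\frac\beta2\sum_eJ_e\sigma_e)$. The sum runs over the edges touching $\Lambda$, and $\sigma_e=\sigma_x\sigma_y$ for $e=\{x,y\}$. The spontaneous magnetization is $m_\beta=\lim_N\EE\mu^{J,+}_{\hat\Lambda_N}(\sigma_0)$, and $\beta_c=\inf\{\beta:m_\beta>0\}$.

\subsection{The Fortuin--Kasteleyn representation}

For a finite edge set $E$ and a configuration $\pi$ outside $E$, let
\[
\Phi^{J,\pi}_E(\{\omega\})\propto 2^{C^\pi_E(\omega)}\prod_{e\in E}(e^{\beta J_e}-1)^{\omega_e},\qquad\omega\in\{0,1\}^E,
\]
where $C^\pi_E(\omega)$ counts the clusters of $\omega\vee\pi$ that touch $E$. We identify $\omega$ with its set of open edges. We use freely the FKG inequality, the DLR equation and monotonicity in $\pi$ \cite{G}. Given the other edges, $e$ is open with a probability between $p_e/2$ and $p_e=1-e^{-\beta J_e}$. The free and wired conditions $f,w$ lead to infinite volume measures $\Phi^{J,f}\le\Phi^{J,w}$, and $m_\beta=\EE\Phi^{J,w}(0\leftrightarrow\infty)$.

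We call $\Psi_N$ the Edwards--Sokal coupling of $\mu^{J,+}_{\Lambda_N}$ with the wired measure on the edges touching $\Lambda_N$, all other edges being open. Given $\omega$, the cluster of $\Lambda_N^c$ has spin $+1$ and the other clusters have independent symmetric spins.

\begin{theorem}\label{t-unique}
For every $\beta\ge0$, $\Phi^{J,f}=\Phi^{J,w}$ for $\PP$-almost all $J$.
\end{theorem}

We write $\Phi^J$ for this measure. The set $\mathcal N$ of \cite{W08,W09} consists of the $\beta$ with $\EE\Phi^{J,f}\neq\EE\Phi^{J,w}$, so it is empty. For deterministic invariant couplings, Theorem \ref{t-unique} is due to Bodineau \cite{B06} (for $\beta>\beta_c$) and Raoufi \cite{R}. Our proof builds on the approach of \cite{R}.

\subsection{Surface tension}

Let $\n$ be a unit vector, $S$ a $(d-1)$-dimensional unit hypercube centered at $0$ and orthogonal to $\n$, and $\delta>0$. Let $\hat\cR_N$ be the set of lattice points in the interior of $NS+[-\delta N,\delta N]\n$. The inner vertex boundary of $\hat\cR_N$ has an upper part, where $x\cdot\n\ge0$, and a lower part. If $\cD_{\cR_N}$ is the event that no open path of $E(\hat\cR_N)$ joins them, we set
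\[
\tau^J_{\cR_N}=-\frac1{N^{d-1}}\log\Phi^{J,w}_{E(\hat\cR_N)}(\cD_{\cR_N}).
\]

\begin{theorem}\label{t-tau}
For every $\beta\ge0$ there is a deterministic seminorm $\tau=\tau_\beta$ on $\R^d$ such that, almost surely, $\tau^J_{\cR_N}\to\tau(\n)$ for all $\n$, $S$ and $\delta$.
\end{theorem}

For i.i.d.\ couplings $\tau$ is the quenched surface tension $\tau^q$ of \cite{W09}, where the convergence is proved in probability. The set $\mathcal N_I$ consists of the $\beta$ at which \eqref{e-lowdev} below fails for some $\n$ and $r$. It is empty as well:

\begin{theorem}\label{t-iid}
Assume that the couplings are i.i.d. Then $\beta\mapsto\tau_\beta(\n)$ is continuous on $[0,\infty)$ and, for every $\beta\ge0$, $\n$ and $r>0$,
\begin{equation}\label{e-lowdev}
\limsup_N\frac1{N^{d-1}}\log\PP\big(\tau^J_{\cR_N}\le\tau_\beta(\n)-r\big)<0.
\end{equation}
\end{theorem}

\subsection{Phase coexistence}

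The magnetization profile at scale $K$ is
\[
\cM_K(x)=\frac1{K^d}\sum_{z\in\Lambda_N:\ \lfloor z/K\rfloor=\lfloor Nx/K\rfloor}\sigma_z,\qquad x\in[0,1]^d,
\]
an element of $L^1=L^1([0,1]^d)$. Let $\chi_U$ equal $-1$ on $U$ and $+1$ elsewhere. We call $\BV$ the set of $\chi_U$ with $U\subset[0,1]^d$ of finite perimeter in $\R^d$, and $\BV_A$ the compact subset where the perimeter is at most $A$. The surface energy is
\[
\cF(\chi_U)=\cF(U)=\int_{\partial^\star U}\tau(\n_x)\,d\mathcal H^{d-1}(x),
\]
where $\partial^\star U$ is the reduced boundary and $\n_x$ the outer normal. We set $\cF=+\infty$ on $L^1\setminus\BV$. We say that surface tension is \emph{positive} if $\tau(\n)>0$ for all $\n$. In that case $\cF$ has compact level sets \cite{AFP}, and $m_\beta>0$ (Lemma \ref{l-m}). Our main result is the following.

\begin{theorem}\label{t-ldp}
Assume that surface tension is positive at $\beta$, and let $K_N\to\infty$ with $K_N/N\to0$. For $\PP$-almost all $J$, for every open $O\subset L^1$ and closed $F\subset L^1$,
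\begin{align}
\liminf_N\frac1{N^{d-1}}\log\mu^{J,+}_{\Lambda_N}\Big(\frac{\cM_{K_N}}{m_\beta}\in O\Big)&\ge-\inf_O\cF,\label{e-lower}\\
\limsup_N\frac1{N^{d-1}}\log\mu^{J,+}_{\Lambda_N}\Big(\frac{\cM_{K_N}}{m_\beta}\in F\Big)&\le-\inf_F\cF.\label{e-upper}
\end{align}
\end{theorem}

Let $\cW$ be the dilate of volume one of $\{x:x\cdot\n\le\tau(\n)\ \forall\n\}$, and $m_{\Lambda_N}=N^{-d}\sum_{x\in\Lambda_N}\sigma_x$.

\begin{theorem}\label{t-wulff}
Assume that surface tension is positive at $\beta$. Let $0\le\alpha<1/\operatorname{diam}_\infty(\cW)$ and $\mathcal E_N=\{m_{\Lambda_N}/m_\beta\le1-2\alpha^d\}$. Then, $\PP$-almost surely,
\[
\lim_N\frac1{N^{d-1}}\log\mu^{J,+}_{\Lambda_N}(\mathcal E_N)=-\cF(\alpha\cW).
\]
For every $\eps>0$ there are deterministic $c>0$ and $K_0$ such that, for $K\ge K_0$ fixed or for $K=K_N$, almost surely and for $N$ large,
\[
\mu^{J,+}_{\Lambda_N}\Big(\inf_{z:\ z+\alpha\cW\subset[0,1]^d}\Big\|\frac{\cM_K}{m_\beta}-\chi_{z+\alpha\cW}\Big\|_{L^1}>\eps\ \Big|\ \mathcal E_N\Big)\le e^{-cN^{d-1}}.
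\]
\end{theorem}

\begin{corollary}\label{c-cases}
Theorems \ref{t-ldp} and \ref{t-wulff} apply
\begin{enumerate}[i.]
\item to i.i.d.\ couplings, for every $\beta>\hat\beta_c$;
\item to positive periodic couplings (shifted uniformly at random), for every $\beta>\beta_c$.
\end{enumerate}
\end{corollary}

The first point holds because surface tension is positive for $\beta>\hat\beta_c$ \cite[Proposition 1.5]{W09}. It contains Theorems 1.15 and 1.16 of \cite{W09}, with almost sure convergence and no exceptional temperature. We do not prove here that i.i.d.\ couplings have positive surface tension for all $\beta>\beta_c$.

The assumption on $\beta$ in Theorem \ref{t-wulff} cannot be weakened: if $\tau(\n)=0$ for some $\n$, the set defining $\cW$ lies in a hyperplane. In ergodic media this does happen within the ordered phase.

\begin{proposition}\label{p-example}
For $d\ge3$ there are an ergodic medium, with couplings bounded away from $0$, and $\beta>\beta_c$ such that $\tau_\beta(\e_1)=0$.
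\end{proposition}

Below, $C$ and $c$ are positive constants that may change from line to line. Almost sure statements are needed only for countably many values of the parameters.

\section{Uniqueness of the infinite volume measure}\label{s-unique}

As in \cite{R}, we express the difference between the two measures as the density of bridges in a double random current, whose infinite cluster has at most two ends. We then show that many bridges would force volume order fluctuations of the energy. We write $E_n=E(\hat\Lambda_n)$.

\begin{lemma}\label{l-ends}
Let $(J,\omega)$ be a translation invariant pair, with $J$ of law $\PP$ and $\omega\subset\{e:J_e>0\}$. Assume that, for each $n$, opening all the $e\in E_n$ with $J_e>0$ gives a law absolutely continuous with respect to that of $(J,\omega)$. Then, almost surely, there is no finite $F$ such that $\omega\setminus F$ has three infinite clusters. If the law of $\omega$ is ergodic, $\omega$ has at most one infinite cluster.
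\end{lemma}

\begin{proof}
By (H), three such clusters would be linked by edges of $E_n\supset F$ with $J_e>0$, for $n$ large. Opening these edges gives a cluster with at least three ends. For a translation invariant percolation on $\Z^d$ this has probability zero, by the counting argument of Burton and Keane \cite{BK,BLPS}. In the ergodic case the number of infinite clusters is thus a constant at most two. It is not two, since the same modification would merge them.
\end{proof}

Fix $J$ and $N$. Let $\langle\cdot\rangle^f$ be the Ising measure on the graph $(\hat\Lambda_N,E_N)$, and $\langle\cdot\rangle^+$ the same measure with the spins of the inner boundary fixed to $+1$. Put $t_e=\tanh(\beta J_e/2)$ and $\kappa_e=t_e/(1-t_e^2)$. Let $\eta^f,\eta^+,\gamma\subset E_N$ be independent, with the following laws. Both $\eta^f$ and $\eta^+$ have weight $\prod_{e\in\eta}t_e$; the first has even degree at every vertex, the second at every vertex off the boundary. The set $\gamma$ contains each $e$ independently with probability $t_e^2$. We set
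\[
\omega=\eta^f\cup\eta^+\cup\gamma,\qquad\xi=\eta^f\triangle\eta^+,
\]
and write $\mathbf P_N,\mathbf E_N$ for the law and expectation. The set $\omega$ is the trace of a double current, see \cite{HKK}. Let $b_e$ be the indicator that $e\in\xi$ and $e$ lies on no cycle of $\omega$. Let $T(x,y,e)$ be the event that $b_e=1$ and that, in $\omega\setminus\{e\}$, $x$ is joined to one end of $e$ and $y$ to the other.

\begin{lemma}\label{l-switch}
We have $\mathbf E_N(b_e)=\kappa_e(\langle\sigma_e\rangle^+-\langle\sigma_e\rangle^f)$. For $n<N$ and $x,y\in\hat\Lambda_n$,
\[
\sum_{e\in E_n}\mathbf P_N(T(x,y,e))\le2\sqrt{V_{n,N}},\qquad
V_{n,N}=|E_n|+\sum_{\sharp\in\{f,+\}}\sum_{e,e'\in E_n}\kappa_e\kappa_{e'}\langle\sigma_e;\sigma_{e'}\rangle^\sharp,
\]
where the semicolon denotes a covariance.
\end{lemma}

\begin{proof}
The weight of a triple $(\eta^f,\eta^+,\omega)$ is
\[
\prod_{e\in\xi}t_e\prod_{e\in\omega\setminus\xi}t_e^2\prod_{e\notin\omega}(1-t_e^2).
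\]
It is unchanged when we \emph{switch} a set $\Gamma\subset\omega$, that is, replace both $\eta^\sharp$ by $\eta^\sharp\triangle\Gamma$. Let $s_e=\mathbf 1_{e\in\eta^+}-\mathbf 1_{e\in\eta^f}$. Switching a cycle through $e$ changes the sign of $s_e$. If $e$ lies on no cycle of $\omega$, then $e\notin\eta^f$. Hence $\mathbf E_N(s_e|\xi,\omega)=b_e$.

Applying $t_e\partial/\partial t_e$ to the logarithm of the high temperature expansion gives
\[
\mathbf P_N(e\in\eta^\sharp)=\kappa_e(\langle\sigma_e\rangle^\sharp-t_e),\qquad
\operatorname{Cov}(\mathbf 1_{e\in\eta^\sharp},\mathbf 1_{e'\in\eta^\sharp})=\kappa_e\kappa_{e'}\langle\sigma_e;\sigma_{e'}\rangle^\sharp\quad(e\ne e').
\]
This proves the first claim. It also shows that $\sum_{E_n}s_e$ has variance at most $V_{n,N}$.

The second claim is trivial if $x=y$. Otherwise let $G^\sharp=\langle\sigma_x\sigma_y\rangle^\sharp$ and, when $x\leftrightarrow y$ in $\omega$, choose a path $\Gamma(\omega)$ between them. Switching $\Gamma$ maps the triples with $x\leftrightarrow y$ bijectively onto the triples in which both $\eta^\sharp$ have odd degree at $x$ and $y$, the other constraints being unchanged. The latter have normalized total weight $G^fG^+$, so $\mathbf P_N(x\leftrightarrow y)=G^fG^+$. Summing $s_e$ over them gives
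\[
\mathbf E_N\big(s_e(1-2\cdot\mathbf 1_{e\in\Gamma})\mathbf 1_{x\leftrightarrow y}\big)
=G^fG^+\mathbf E_N(s_e)+G^ft_e\frac{\partial G^+}{\partial t_e}-G^+t_e\frac{\partial G^f}{\partial t_e}.
\]
As $\Gamma$ depends on $\omega$ only, this reads
\[
2\mathbf E_N(b_e\mathbf 1_{x\leftrightarrow y,\,e\in\Gamma})
=\operatorname{Cov}(s_e,\mathbf 1_{x\leftrightarrow y})-\kappa_eG^f\langle\sigma_x\sigma_y;\sigma_e\rangle^++\kappa_eG^+\langle\sigma_x\sigma_y;\sigma_e\rangle^f.
\]
The left side is at least $2\mathbf P_N(T(x,y,e))$. We sum over $e\in E_n$ and bound each of the three terms by $\sqrt{V_{n,N}}$, by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof (Theorem \ref{t-unique})]
We first show that
\begin{equation}\label{e-V}
\lim_N\EE V_{n,N}=o(n^{2d}).
\end{equation}
By the Edwards--Sokal coupling, $p_ep_{e'}\langle\sigma_e;\sigma_{e'}\rangle^\sharp/4$ is for $e\ne e'$ the covariance of the states of $e$ and $e'$ under the free or wired FK measure, and $\kappa_e\le Cp_e$. Let $\pi\in\{f,w\}$ and let $E$ be the edge set of a box containing $e$ but not $e'$. Under $\Phi^{J,\pi}$ this covariance lies between $0$ and $|\Phi^{J,\pi}(\omega_e)-\Phi^{J,\pi}_E(\omega_e)|$, as is seen by conditioning on $e'$ being closed if $\pi=f$, and open if $\pi=w$. This bound tends to $0$ as $E$ grows. Stationarity and dominated convergence give \eqref{e-V}.

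For a finite $F$ we have $\mathbf P_N(\eta^\sharp\cap F=\emptyset)=\langle\prod_{e\in F}(1+t_e\sigma_e)^{-1}\rangle^\sharp$. So for each $J$ the law of $\eta^\sharp$ has a translation covariant limit. Let $\mathbf P$ be a subsequential limit of the law of $(J,\omega,b)$ under $\EE\mathbf P_N$. Its $(J,\omega)$-marginal is translation invariant, and Lemma \ref{l-ends} applies to it thanks to $\gamma$.

If $b_e=1$ in finite volume, then $e\in\eta^+$. By parity, the ends of $e$ lie in two distinct clusters of $\omega\setminus\{e\}$ that both reach the boundary. Under $\mathbf P$ they therefore lie in two distinct infinite clusters. By Lemma \ref{l-ends}, all edges with $b_e=1$ belong to the same cluster of $\omega$. Removing three of them leaves four pieces, arranged as a tree whose leaves are infinite pieces. By the same lemma this tree is a path. So $T(x,y,e)$ occurs if $e$ is the middle edge and $x,y$ are ends of the two others. With $B_n=\sum_{E_n}b_e$ we get
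\[
\binom{B_n}3\le(2d)^2\sum_{x,y\in\hat\Lambda_n}\sum_{e\in E_n}\mathbf 1_{T(x,y,e)}.
\]
The event $T(x,y,e)$ is open in the product topology. Hence, by Lemma \ref{l-switch} and \eqref{e-V}, the right side has $\mathbf P$-expectation $o(n^{3d})$. Jensen's inequality gives $\mathbf E(B_n)=o(n^d)$. But $\mathbf E(b_e)=\lim_N\EE[\kappa_e(\langle\sigma_e\rangle^+-\langle\sigma_e\rangle^f)]$ is translation invariant, so it vanishes. An edge is FK-open with probability $p_e(1+\langle\sigma_e\rangle)/2$. Thus the ordered measures $\Phi^{J,f}\le\Phi^{J,w}$ almost surely have the same one-edge marginals, and they coincide.
\end{proof}

We record some consequences. For $e=\{x,x+\e_i\}$,
\begin{equation}\label{e-rho}
\rho_R(e)=\Phi^{J,w}_{E(x+\hat\Lambda_R)}(\omega_e)-\Phi^{J,f}_{E(x+\hat\Lambda_R)}(\omega_e)\quad\text{satisfies}\quad\lim_R\EE\rho_R(e)=0.
\end{equation}
By monotone coupling, for every local event $\cA$,
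\begin{equation}\label{e-mix}
\lim_R\sup_\pi|\Phi^{J,\pi}_{E_R}(\cA)-\Phi^J(\cA)|=0\qquad\text{a.s.}
\end{equation}
So the spatial averages of a local function have vanishing $\Phi^J$-variance in $\PP$-mean, while their $\Phi^J$-mean converges to a constant by the ergodic theorem. Hence $\EE\Phi^J$ is ergodic and, by Lemma \ref{l-ends}, has at most one infinite cluster.

\section{Surface tension}\label{s-tau}

We measure the cost of disconnections under the infinite volume measure, and first show that the boundary condition does not matter at surface order. Then we construct $\tau$ and bound the cost of curved interfaces.

\subsection{The cost of decreasing events}

For a local decreasing event $\cD$, let $\cost(\cD)=-\log\Phi^J(\cD)$. We have
\begin{equation}\label{e-cost}
\cost(\cD\cap\cD')\le\cost(\cD)+\cost(\cD'),\qquad\cost(F\text{ is closed})\le\beta|F|,\qquad\Psi_N(\cD)\le e^{-\cost(\cD)}.
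\end{equation}
Lower bounds on costs will come from the next lemma. One should think of $\cP_i$ as a patch that completes $\cA_i$ into a full disconnection $\cD_i$.

\begin{lemma}\label{l-patch}
Let $\cA_i,\cP_i,\cD_i$ be decreasing events with $\cA_i\cap\cP_i\subset\cD_i$ and $\cost(\cD_i)-\cost(\cP_i)\ge y$ for all $i$. If the pair $(\cP_i,\cD_i)$ takes at most $M$ values, then $\cost(\bigcup_i\cA_i)\ge y-\log M$.
\end{lemma}

\begin{proof}
The union of the $\cA_i$ that share a given pair is decreasing. By \eqref{e-cost} its cost is at least $y$.
\end{proof}

The following estimate replaces the comparison of boundary conditions made in \cite{CP,W09} under slab percolation.

\begin{lemma}\label{l-bc}
Let $j,s,R\ge2$ and $M>s+dR+1$ be integers. Let $W'$ be a finite set containing all vertices within graph distance $3M$ of $W$. For every non-empty decreasing event $\cD$ depending on $E(W)$,
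\[
\log\frac{\Phi^{J,f}_{E(W')}(\cD)}{\Phi^{J,w}_{E(W')}(\cD)}\le\frac1M\Big(2s\sum_{e\in E(W')}\rho_R(e)+\frac{|W'|}j+\frac{e^{2dj\beta}|W'|}s\Big).
\]
\end{lemma}

\begin{proof}
Couple $\omega\sim\Phi^{J,f}_{E(W')}(\cdot|\cD)$ and $\omega'\sim\Phi^{J,w}_{E(W')}$, extended by their boundary conditions, so that $\omega\le\omega'$. The \emph{level} of a vertex is its distance to $W$. For $M<r\le2M$, let $F_r$ be the set of edges with both ends of level at most $r$. Let $g_r(\omega)=\log\Phi^{J,\omega}_{F_r}(\cD)$, and let $k_r(\omega)$ be the number of clusters of $\omega\setminus F_r$ that meet level $r$.

By the DLR equation, $e^{-g_r(\omega)}$ has mean $1/\Phi^{J,f}_{E(W')}(\cD)$ and $e^{g_r(\omega')}$ has mean $\Phi^{J,w}_{E(W')}(\cD)$. By Jensen's inequality, the logarithm to be estimated is at most the mean of $g_r(\omega)-g_r(\omega')$. Merging two classes of a boundary condition changes probabilities by a factor at most $2$, so $g_r(\omega)-g_r(\omega')\le k_r(\omega)-k_r(\omega')$. This is at most the number of clusters of $\omega\setminus F_r$ that meet level $r$ and are not clusters of $\omega'\setminus F_r$. We bound the expected number of these clusters, summed over $r$, in three cases.

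A cluster with fewer than $s$ vertices contains an end, of level in $[r,r+s)$, of an edge with $\omega_e\ne\omega'_e$. Such a disagreement has probability at most $\rho_R(e)$, because the box in \eqref{e-rho} lies in $W'\setminus W$. This gives the first term. Clusters with more than $j$ vertices of level $r$ give the second term.

Consider a cluster with at least $s$ vertices, of which at most $j$ have level $r$. Given $\omega\setminus F_r$, all edges of $F_r$ touching it are closed with probability at least $e^{-2dj\beta}$, by the FKG inequality. It is then a cluster of $\omega$ with lowest level $r$. Since $\omega$ has at most $|W'|/s$ clusters of size at least $s$, we get the third term. Averaging over $r$ ends the proof.
\end{proof}

Let $U'$ be a bounded open set containing the closure of $U$. Apply Lemma \ref{l-bc} with $M$ proportional to $N$, use the ergodic theorem and \eqref{e-rho}, and let $R$, $s$, $j$ tend to infinity in this order. Almost surely,
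\begin{equation}\label{e-bc}
\log\Phi^{J,\pi}_{E(U'_N)}(\cD)=-\cost(\cD)+o(N^{d-1}),
\end{equation}
uniformly in $\pi$ and in the decreasing events $\cD$ depending on the edges that touch $U_N$. By the DLR equation, if $\cD_1,\dots,\cD_l$ are such events for fixed sets with disjoint closures, then
\begin{equation}\label{e-add}
\cost(\cD_1\cap\dots\cap\cD_l)\ge\sum_i\cost(\cD_i)-o(N^{d-1}).
\end{equation}

\subsection{Sub-additivity and convergence}

We integrate the cost of an interface over its position, as is done with the coarea formula in \cite{CT}. For a finite $V\subset\Z^d$ let $E^+(V)=\{\{x,x+\e_i\}:x\in V,\ i\le d\}$. Let $\partial V$ be the set of vertices that touch both $E^+(V)$ and its complement. A function $v$ and a level $t$ divide the vertices into two \emph{sides}, $\{v<t\}$ and $\{v\ge t\}$, and an edge \emph{crosses} the level if its ends are on different sides. Define
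\begin{gather*}
\cD(V,v,t)=\{\text{no open path of $E^+(V)$ joins the two sides of }\partial V\},\\
X(V,v)=\int_\R\cost(\cD(V,v,t))\,dt.
\end{gather*}
Suppose that $V$ is the disjoint union of sets $V_i$ and that all the $\cD(V_i,v,t)$ occur. Cutting a path where it passes from one $E^+(V_i)$ to another, we see that
\begin{equation}\label{e-chain}
\text{no open path of $E^+(V)$ joins the two sides of }\textstyle\bigcup_i\partial V_i.
\end{equation}
Hence $X(\cdot,v)$ is sub-additive. Clearly $X(V,\lambda v+\lambda')=|\lambda|X(V,v)$. Moreover,
\begin{equation}\label{e-lip}
X(V,v)\le\beta d\Lip(v)|V|,\qquad|X(V,v)-X(V,v')|\le2d\beta\sum_{x\in\partial V}|v(x)-v'(x)|.
\end{equation}
For the first bound, close the edges that cross the level. For the second, close the edges at the vertices of $\partial V$ whose side is not the same for $v$ and $v'$. We write $\ell_p(x)=p\cdot x$, and $g_N(x)=Ng(x/N)$ for a function $g$ on $\R^d$.

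\begin{proposition}\label{p-X}
There is a deterministic seminorm $\tau$ such that the following holds almost surely, for every bounded convex set $U$.
\begin{enumerate}[i.]
\item For every $p\in\R^d$, $N^{-d}X(U_N,\ell_p)\to\tau(p)|U|$.
\item For every Lipschitz $g$, $\limsup_NN^{-d}X(U_N,g_N)\le\int_U\tau(\nabla g)$.
\item If $U$ is a ball, or a rectangular parallelepiped with axis $\n$, and $t_0$ is the value of $\ell_{\n}$ at its center, then
\[
N^{1-d}\cost(\cD(U_N,\ell_{\n},Nt_0))\to\tau(\n)\mathcal H^{d-1}(U\cap\{\ell_{\n}=t_0\}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The process $V\mapsto X(V,\ell_p)$ is stationary, sub-additive and between $0$ and $C|V|$. By the sub-additive ergodic theorem \cite{AK}, \cite[Proposition 1]{DM}, there is a constant $\tau(p)$ such that (i) holds almost surely for all cubes. Filling $U$ with cubes up to a small volume gives the upper bound for $U$. The same upper bound for the complement of $U$ in a large cube gives the lower bound. By \eqref{e-lip}, $N^{-d}X(U_N,\ell_p)$ is Lipschitz in $p$ uniformly in $N$. So one null set works for all $p$, and $\tau$ is Lipschitz. It is also even and homogeneous.

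(ii) Fill $U$ with cubes $Q$ of side $h$. Let $a_Q$ be the affine function that agrees with $g$ at a corner of $Q$ and whose gradient $p_Q$ is the mean of $\nabla g$ on $Q$. By (i) and \eqref{e-lip}, the upper limit is at most
\[
\sum_Q|Q|\Big(\tau(p_Q)+\frac Ch\sup_Q|g-a_Q|\Big)+O(h).
\]
As $h\to0$ this tends to $\int_U\tau(\nabla g)$, by the theorems of Rademacher and Lebesgue and dominated convergence.

If $p=\theta p_1+(1-\theta)p_2$, then $\ell_p$ is a uniform limit of sawtooth functions whose gradient takes the values $p_1,p_2$ in proportions $\theta,1-\theta$. So (i), (ii) and \eqref{e-lip} show that $\tau$ is convex.

(iii) Let $f_N(t)=N^{1-d}\cost(\cD(U_N,\ell_{\n},Nt))$. For an interval $I$, apply (ii) to $\ell_{\n}$ truncated at the ends of $I$. This gives $\limsup_N\int_If_N\le\tau(\n)|U\cap\{\ell_{\n}\in I\}|$. By (i) there is convergence to the right side for $I=\R$, hence for every $I$. Closing the edges at the vertices of $\partial U_N$ between two levels gives $|f_N(t)-f_N(t_0)|\le C|t-t_0|+o(1)$ near $t_0$. We conclude by shrinking $I$ to $t_0$.
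\end{proof}

\begin{proof}[Proof (Theorem \ref{t-tau})]
Let $U^\pm=(1\pm\eps)(S+[-\delta,\delta]\n)$. The event $\cD(U^-_N,\ell_{\n},0)$ implies $\cD_{\cR_N}$ once we close the edges of $E(\hat\cR_N)\setminus E^+(U_N^-)$ that cross level $0$. There are at most $C\eps N^{d-1}$ of them. In the same way $\cD_{\cR_N}$ implies $\cD(U^+_N,\ell_{\n},0)$. We use \eqref{e-bc} in the first case and $N^{d-1}\tau^J_{\cR_N}\ge\cost(\cD_{\cR_N})$ in the second. By Proposition \ref{p-X} (iii), all limit points of $\tau^J_{\cR_N}$ are within $C\eps$ of $\tau(\n)$.
\end{proof}

We need (ii) uniformly in $g$. A \emph{$k$-block} is a set $B=z+\{0,\dots,k-1\}^d$, and the corresponding \emph{closed block} is $\bar B=z+[0,k]^d$. Let $\Delta_B\in[0,\beta d]$ be the smallest non-negative number such that, for all Lipschitz $v$,
\begin{equation}\label{e-Delta}
X(B,v)\le\int_{\bar B}\tau(\nabla v)+\Lip(v)\,k^d\Delta_B.
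\end{equation}

\begin{lemma}\label{l-Delta}
$\EE\Delta_B\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
We take $z=0$ and prove almost sure convergence. Let $v^k$ be $1$-Lipschitz with $v^k(0)=0$. Any subsequence has a further one along which $g^k=v^k(k\,\cdot)/k$ converges uniformly on $[0,1]^d$ to some $g$. Along it, by \eqref{e-lip}, Proposition \ref{p-X} (ii) and the convexity of $\tau$,
\[
\limsup k^{-d}X(B,v^k)\le\int_{[0,1]^d}\tau(\nabla g)\le\liminf\int_{[0,1]^d}\tau(\nabla g^k).\qedhere
\]
\end{proof}

\subsection{Positivity}

\begin{lemma}\label{l-m}
If surface tension is positive, then $m_\beta>0$.
\end{lemma}

\begin{proof}
Suppose $m_\beta=0$ and let $U=[-\frac12,\frac12]^d$. Let $F(\omega)$ be the set of edges of $E^+(U_N)$ that cross level $0$ of $\ell_{\e_1}$ and whose lower end is connected to distance $R$. Given a small $\eps$, for $R$ large, $\Phi^J(|F(\omega)|\le\eps N^{d-1})\ge1/2$ with $\PP$-probability at least $1/2$. The decreasing event $\{F(\omega)\subset F_0\}$ implies $\cD(U_N,\ell_{\e_1},0)$ once we close $F_0$ and the crossing edges within distance $R+1$ of $\partial U_N$. Lemma \ref{l-patch}, applied to all $F_0$ of size at most $\eps N^{d-1}$, gives $\tau(\e_1)\le C\eps\log(1/\eps)$.
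\end{proof}

\begin{proof}[Proof (Corollary \ref{c-cases}, ii)]
This is the argument of Lebowitz and Pfister \cite{LP}. We have $N^{d-1}\tau^J_{\cR_N}=\log(Z^+/Z^\pm)$, the ratio of the partition functions with plus and mixed boundary conditions. Let $u_x=\langle\sigma_x\rangle^\pm/\langle\sigma_x\rangle^+$. Lebowitz's inequality \cite{L} states that
\[
\langle\sigma_x\sigma_y\rangle^+-\langle\sigma_x\sigma_y\rangle^\pm\ge\langle\sigma_x\rangle^+\langle\sigma_y\rangle^+|u_x-u_y|.
\]
For $\beta\ge\beta_0>\beta_c$, the $J_e$ and the $\langle\sigma_x\rangle^+$ are bounded below by periodicity. The function $u$ goes from $-1$ to $1$ along $cN^{d-1}$ disjoint lattice segments. So $\partial\tau^J_{\cR_N}/\partial\beta\ge c$, and $\tau_\beta(\n)\ge c(\beta-\beta_0)$.
\end{proof}

\begin{proof}[Proof (Proposition \ref{p-example})]
Let $J_{\{x,x+\e_i\}}=\zeta_{x_1}$, where the $\zeta_j$ are i.i.d.\ and uniform on $\{a,1\}$. Take $\beta$ above the critical point of the pure model on $\Z^{d-1}$; then $\beta>\beta_c$. Take $a>0$ so small that $\theta=2d(1-e^{-\beta a})<1$. For each $H$, there is almost surely a layer of thickness $H$ where $J=a$. By comparison with Bernoulli percolation, it is not crossed within $\hat\cR_N$ with probability at least $(1-\theta^H)^{CN^{d-1}}$. Closing $O(N^{d-2})$ edges on the lateral boundary then realizes $\cD_{\cR_N}$. Letting $H\to\infty$ gives $\tau(\e_1)=0$.
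\end{proof}

\section{Phase coexistence}\label{s-phco}

In this section surface tension is positive, $m=m_\beta$ and $Q_0=[-1,2]^d$. We define local phases, bound from below the cost of separating them, and deduce exponential tightness and the two large deviation bounds.

\subsection{Local phases}

A \emph{$k$-grid} is a partition of $\Z^d$ into the translates of a $k$-block by $k\Z^d$. A \emph{labeling} $a$ gives to each block a label in $\{-1,0,1\}$. We view it as a function on $\R^d$, equal to $a(B)$ on $\bar B/N$. In the same way, $\sigma^{(k)}$ is the function equal on $\bar B/N$ to the average spin in $B$. For $U\subset\R^d$ we consider the decreasing event
\[
\cS(a,U)=\left\{\begin{array}{c}\text{no open path of $E^+(U_N)$ of diameter at least $\sqrt N$ meets both}\\ \text{a closed block labeled $+1$ and a closed block labeled $-1$}\end{array}\right\}.
\]

\begin{lemma}\label{l-label}
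Let $\eta>0$ and $k\ge k_0(\eta)$. Almost surely, for $N$ large, there are a $k$-grid and a labeling $a=a(\sigma,\omega)$ such that:
\begin{enumerate}[i.]
\item $\sum_{B\subset\hat\Lambda_{3N}}k^d\Delta_B\le\eta N^d$;
\item $\Psi_N$-almost surely, $\omega\in\cS(a,Q_0)$ and $a\ge0$ outside $[0,1]^d$;
\item with $\Psi_N$-probability at least $1-e^{-cN^d}$, where $c=c(\eta,k)>0$, we have $|\{a=0\}|\le\eta$ and $\|\sigma^{(k)}/m-a\|_{L^1}\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\theta<m$. Call a vertex \emph{long} if it is connected to distance $R$. Call a block $B$ \emph{regular} if
\begin{itemize}
\item the long vertices of $\bar B$ are connected to each other within distance $R$ of $\bar B$;
\item the number of long vertices of $B$ is within $\theta k^d$ of $mk^d$;
\item at most $\theta^3k^{2d}$ pairs $(x,y)\in B^2$ are such that $x\leftrightarrow y$ and $x$ is not long.
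\end{itemize}
Under the ergodic measure $\EE\Phi^J$ there is a unique infinite cluster, of density $m$. So $B$ is irregular with probability at most $\theta$ if $k$ and then $R$ are large. By \eqref{e-mix} we can fix $r>2R$ such that
\[
Y_B=\sup_\pi\Phi^{J,\pi}_{E(B+\hat\Lambda_r)}(B\text{ is irregular})
\]
has mean at most $2\theta$. By Lemma \ref{l-Delta} we may also assume $\EE\Delta_B\le\theta$. We apply the ergodic theorem to the sum over all $k$-blocks. For $N$ large, one of the $k^d$ grids satisfies $\sum_{B\subset\hat\Lambda_{3N}}k^d(Y_B+\Delta_B)\le C\theta N^d$. We use that grid.

A regular block with $B+\hat\Lambda_r\subset\Lambda_N$ receives the common spin of its long vertices. A block with $\bar B\cap\Lambda_N=\emptyset$ receives $+1$, and all other blocks receive $0$. An open path of diameter at least $\sqrt N$ has the spin of every closed block with non-zero label that it meets. This gives (ii).

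Split the blocks with $B+\hat\Lambda_r\subset\Lambda_N$ into a bounded number of classes, in each of which the sets $B+\hat\Lambda_r$ are disjoint. Given the status of the other blocks of its class, $B$ is irregular with probability at most $Y_B$. By Azuma's inequality, irregular blocks cover at most $C\theta N^d$ vertices, except with probability $e^{-cN^d}$.

Given $\omega$, the sum of the spins of the vertices that are not long in a regular block is centered, with variance at most $\theta^3k^{2d}$. So its modulus exceeds $\theta k^d$ with probability at most $\theta$, independently within a class. When it does not, $|\sigma^{(k)}-ma|\le2\theta$ on the block. We obtain (i) and (iii) by taking $\theta$ small.
\end{proof}

From now on, labelings refer to grids satisfying (i).

\subsection{The cost of separating two phases}

The first estimate concerns almost flat profiles. We write $\alpha_{d-1}$ for the volume of the unit ball of $\R^{d-1}$.

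\begin{proposition}\label{p-flat}
Let $U$ be a ball of center $x_0$ and radius $h$, let $\chi(x)=\operatorname{sign}(\n\cdot(x-x_0))$ and $0<\delta<1/4$. Let $\cA$ be the union of the $\cS(a,U)$ over the labelings with $|U\cap\{a\ne\chi\}|\le\delta^2h^d$. Almost surely,
\[
\liminf_NN^{1-d}\cost(\cA)\ge(\alpha_{d-1}\tau(\n)-C\delta-C/k)\,h^{d-1},\qquad C=C(d,\beta).
\]
\end{proposition}

The second estimate is the main step, and assumes nothing on the geometry of the phases. A cube $Q$ is \emph{$\eps$-mixed} for $a$ if each of the labels $\pm1$ covers a volume at least $\eps|Q|$ of $Q$.

\begin{proposition}\label{p-mixed}
For every $\eps>0$ there is $c_\eps>0$ with the following property. Let $Q\subset Q_0$ be a cube of side $h$. Let $\cA$ be the union of the $\cS(a,Q)$ over the labelings for which $Q$ is $\eps$-mixed and $|Q\cap\{a=0\}|\le\eta$. If $\eta$ is small and $k$ is large, depending on $\eps$ and $h$, then almost surely $\cost(\cA)\ge c_\eps(hN)^{d-1}$ for $N$ large.
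\end{proposition}

Its proof uses an analytic lemma.

\begin{lemma}\label{l-div}
Let $\xi_1,\dots,\xi_d$ be a basis of $\R^d$ and $\eps>0$. There is $\gamma>0$ such that, for every cube $Q$ and every Borel set $G\subset Q$ with $\eps\le|G|/|Q|\le1-\eps$, there are $i$ and a $1$-Lipschitz function $\varphi$ with
\[
\int_G\xi_i\cdot\nabla\varphi\le-4\gamma|Q|,
\]
and $\varphi=0$ outside the concentric cube $Q'$ of volume $(1-\eps/2)|Q|$.
\end{lemma}

\begin{proof}
By scaling, let $Q'$ be the unit cube. Then $\theta=|G\cap Q'|\in[\eps/2,1-\eps/2]$. By Bogovskii's theorem \cite{Bog}, there is $u\in H^1_0(Q';\R^d)$ with $\operatorname{div}u=\mathbf 1_G-\theta$ and $\|\nabla u\|_2\le C$. By Lipschitz truncation \cite{AF,DMS}, for each $\lambda>0$ there is $u_\lambda\in W^{1,\infty}_0(Q';\R^d)$ with $\|\nabla u_\lambda\|_\infty\le\lambda$ and $|\{u_\lambda\ne u\}|\le C\lambda^{-2}\|\nabla u\|_2^2$. Then $\|\nabla u_\lambda-\nabla u\|_1\le C/\lambda$, so that
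\[
\int_G\operatorname{div}u_\lambda\ge\theta(1-\theta)-C/\lambda\ge\eps/8
\]
for $\lambda=\lambda(\eps)$. Write $u_\lambda=\sum_i\varphi_i\xi_i$, so that $\operatorname{div}u_\lambda=\sum_i\xi_i\cdot\nabla\varphi_i$. We take for $\varphi$ a negative multiple of a suitable $\varphi_i$.
\end{proof}

\begin{proof}[Proof (Proposition \ref{p-flat})]
We use the minimal section argument, as in \cite{B99}. Heights are measured by $\ell_{\n}(x-Nx_0)$, and $\cD$ is the event of Proposition \ref{p-X} (iii). Fix $a$. By averaging, there is a height $t^+\in[\delta hN,2\delta hN]$ crossed by at most $C\delta(hN)^{d-1}$ edges of $E^+(U_N)$ that belong to some $E^+(B)$ with $a(B)\ne+1$. (Blocks not contained in $NU$ contribute $O(kN^{d-2})$ edges.) Choose $t^-\in[-2\delta hN,-\delta hN]$ in the same way for the label $-1$. Let $\cP$ be the event that these edges are closed, together with all edges at the vertices of $\partial U_N$ of height in $[-2\delta hN,2\delta hN]$. Then $\cost(\cP)\le C\delta(hN)^{d-1}$.

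On $\cP$, a path violating $\cD$ crosses $t^+$ in a block labeled $+1$ and $t^-$ in a block labeled $-1$. So $\cS(a,U)\cap\cP\subset\cD$. The event $\cP$ is determined by the sets of vertices above $t^+$ and $t^-$, and by the labels of the blocks meeting these heights. It takes at most $CN^{2d}\exp(C(hN/k)^{d-1})$ values, and Lemma \ref{l-patch} applies.
\end{proof}

\begin{proof}[Proof (Proposition \ref{p-mixed})]
Almost every $p\in\R^d$ is a point of differentiability of $\tau$ with no zero coordinate. If the gradients at all these points were orthogonal to some $z\ne0$, then $\tau$ would be constant in the direction $z$, and $\tau(z)=0$. So we can fix such points $p_1,\dots,p_d$ whose gradients $\xi_i=\nabla\tau(p_i)$ form a basis. Let $\gamma$ be given by Lemma \ref{l-div}. Choose $\delta\in(0,1)$ smaller than the modulus of every coordinate of every $p_i$, and such that
\[
\tau(p_i+z)\le\tau(p_i)+\xi_i\cdot z+\gamma\delta\qquad\text{for }|z|\le\delta.
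\]
In this proof $C$ depends only on $d$, $\beta$ and the $p_i$.

\emph{The deformed interfaces.} Fix a labeling $a$ as in the statement. Apply Lemma \ref{l-div} to $G=Q\cap\{a=1\}$, and set $p=p_i$ and $g=\ell_p+\delta\varphi$. The function $g$ is monotone in each coordinate, and
\begin{equation}\label{e-gain}
\int_G\tau(\nabla g)+\tau(p)|Q\setminus G|\le(\tau(p)-3\gamma\delta)|Q|.
\end{equation}
To limit the number of level sets we let $\kappa=\lfloor\sqrt k\rfloor$ and
\[
v^+(x)=g_N(\kappa\lfloor x/\kappa\rfloor),\qquad v^-(x)=\ell_p(\kappa\lfloor x/\kappa\rfloor).
\]
Let $V$ be the union of the blocks with $\bar B\subset NQ$. For $N$ large, $v^+=v^-$ on $\partial V$. Let $\mathcal Z_t$ be the event that all edges of $E^+(V)$ within distance $\sqrt N$ of $\partial V$ that cross level $t$ of $v^-$ are closed. Define $\cD_t=\cD(V,v^-,t)$ and
\[
\cP_t=\mathcal Z_t\ \cap\bigcap_{B\subset V,\ a(B)\ne-1}\cD(B,v^+,t)\ \cap\bigcap_{B\subset V,\ a(B)\ne+1}\cD(B,v^-,t).
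\]

We claim that $\cS(a,Q)\cap\cP_t\subset\cD_t$. On $\mathcal Z_t$, a path violating $\cD_t$ has diameter at least $\sqrt N$. On $\cS(a,Q)$, it thus avoids all closed blocks labeled $-1$, or all those labeled $+1$. By \eqref{e-chain}, its ends are on the same side for $v^+$ in the first case, and for $v^-$ in the second. As $v^+=v^-$ on $\partial V$, both cases are contradictory.

\emph{Choice of the level.} By \eqref{e-lip}, replacing $g_N$ and $\ell_p$ by $v^+$ and $v^-$ changes each $X(B,\cdot)$ by at most $C\kappa k^{d-1}$. Also $\int\cost(\mathcal Z_t)\,dt=O(\kappa N^{d-1/2})$. So \eqref{e-Delta}, Lemma \ref{l-label} (i), the bound on $|Q\cap\{a=0\}|$ and \eqref{e-gain} give
\[
N^{-d}\int\cost(\cP_t)\,dt\le(\tau(p)-3\gamma\delta+Ck^{-1/2})|Q|+C\eta+o(1).
\]
On the other hand, by sub-additivity, \eqref{e-lip} and Proposition \ref{p-X} (i),
\[
N^{-d}\int\cost(\cD_t)\,dt=N^{-d}X(V,v^-)\ge\tau(p)|Q|-o(1).
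\]
Both errors are uniform in $a$. Both integrands vanish outside an interval of length $ChN$. Hence, for $\eta$ small and $k$, $N$ large, there is $t=t(a)$ with
\[
\cost(\cD_t)-\cost(\cP_t)\ge\gamma\delta(hN)^{d-1}/C.
\]

\emph{Counting.} The pair $(\cP_t,\cD_t)$ is determined by the two sets $\{v^\pm\ge t\}\cap NQ$ and by the labels of the closed blocks that these sets split. Each set is a union of cells of side $\kappa$, monotone in each coordinate. The grid $\{1,\dots,l\}^d$ has at most $2^d4^{l^{d-1}}$ monotone subsets, since each two-dimensional slice is bounded by a lattice path. A monotone set splits at most one closed block in each diagonal line of blocks oriented by the signs of the coordinates of $p$. So it splits at most $C(hN/k)^{d-1}$ blocks. Altogether the pair takes at most $\exp(C(hN/\kappa)^{d-1})$ values. For $k$ large, Lemma \ref{l-patch} gives the claim.
\end{proof}

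\subsection{Exponential tightness}

Let $1/h$ be an integer and divide $Q_0$ into cubes of side $h$, the \emph{$h$-cubes}. Let $w_a=-1$ on the $h$-cubes of which at least half is labeled $-1$, and $w_a=+1$ on the others. We say that $a$ is \emph{$(A,\eps)$-tame} if $\|a-w_a\|_{L^1(Q_0)}\le\eps$ and the jump set of $w_a$ inside $Q_0$ has area at most $A$. Let $\mathcal B$ be the union of the $\cS(a,Q_0)$ over the labelings with $|Q_0\cap\{a=0\}|\le\eta$ that are not $(A,\eps)$-tame.

\begin{proposition}\label{p-tight}
There is $c_0>0$ such that the following holds for all $A>0$ and $\eps\in(0,1)$. If $h$ is small, then $\eta$ is small, and then $k$ is large, almost surely
\[
\liminf_NN^{1-d}\cost(\mathcal B)\ge c_0A.
\]
\end{proposition}

\begin{proof}
Let $\eps'=\eps/6$ and $\eta\le\min(\eps',h^d/4)$. In each $h$-cube the label $w_a$ covers at least a quarter of the volume. If the cube is not $\eps'$-mixed, the opposite label covers a fraction less than $\eps'$. So $\|a-w_a\|_{L^1(Q_0)}>\eps$ requires at least $\eps'h^{-d}$ cubes that are $\eps'$-mixed. A fraction $2^{-d}$ of them have disjoint closures. The number of families of $h$-cubes does not depend on $N$. By \eqref{e-add} and Proposition \ref{p-mixed}, this part of $\mathcal B$ has a cost at least $(2^{-d}\eps'c_{\eps'}/h-o(1))N^{d-1}$, which is enough for $h$ small.

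If the jump set has area larger than $A$, it consists of more than $Ah^{1-d}$ faces. The two $h$-cubes sharing such a face lie in a cube of side $2h$, a union of $h$-cubes, which is $2^{-d-2}$-mixed. At least $c(d)Ah^{1-d}$ of these larger cubes have disjoint closures. The same argument gives the claim with $c_0=c(d)c_{2^{-d-2}}$.
\end{proof}

Take these parameters with $\eta\le\eps$, and the labeling $a$ of Lemma \ref{l-label}. Let $\cT$ be the event that $a$ is $(A,\eps)$-tame and satisfies the bounds of Lemma \ref{l-label} (iii). By \eqref{e-cost},
\begin{equation}\label{e-tight}
\limsup_NN^{1-d}\log\Psi_N(\cT^c)\le-c_0A.
\end{equation}
On $\cT$ we have $w_a\in\BV_A$, since $w_a=1$ outside $[0,1]^d$. Averaging over cubes of side $K/N$ is a contraction of $L^1$. It maps $\sigma^{(k)}$ to within $C(k/K+K/N)$ of $\cM_K$, and moves $w_a$ by at most $CK/(hN)$. So there is a deterministic $K_0$ such that, for $K\ge K_0$ fixed or $K=K_N$, and $N$ large,
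\begin{equation}\label{e-MK}
\|\cM_K/m-w_a\|_{L^1}\le3\eps\qquad\text{on }\cT.
\end{equation}

\subsection{Lower bound for phase coexistence}

\begin{proof}[Proof of \eqref{e-lower}]
Let $u=\chi_U\in O\cap\BV$. Contracting $U$ slightly towards the center of the cube, we may assume that its closure lies in $(0,1)^d$. Let $0<\delta<1/4$. Mollifying $\mathbf 1_U$ gives a smooth $g$ with values in $[0,1]$, compactly supported in $(0,1)^d$, with $\|g-\mathbf 1_U\|_{L^1}\le\delta^2$. By Jensen's inequality $\int\tau(\nabla g)\le\cF(u)$. Take $\eps=\delta$ and $c_0A>2\cF(u)+1$. Choose $h,\eta,k$ as above, with also $\eta\Lip(g)\le\delta$ and $4\sqrt d\,h\Lip(g)\le\delta$.

By \eqref{e-Delta} and Lemma \ref{l-label} (i), $\sum_BX(B,g_N)\le(\cF(u)+\delta)N^d$. So for some $t\in[\delta N,(1-\delta)N]$ the event $\cP=\bigcap_B\cD(B,g_N,t)$ satisfies
\[
\cost(\cP)\le\frac{\cF(u)+\delta}{1-2\delta}N^{d-1}.
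\]
It depends only on the blocks meeting the support of $g_N$. By \eqref{e-bc}, $\log\Psi_N(\cP)=-\cost(\cP)+o(N^{d-1})$.

Fix $\omega\in\cP$, and call a cluster \emph{big} if it has at least $N^{3/2}$ vertices. A big cluster meets $\bigcup_B\partial B$ within distance $Ck$ of each of its vertices. By \eqref{e-chain} it does so on one side of $t$ only, and for the cluster of $\Lambda_N^c$ this side is $\{g_N<t\}$. With probability at least $2^{-N^{d-3/2}}$, the big clusters of the side $\{g_N\ge t\}$ have spin $-1$ and the other big clusters have spin $+1$. The remaining clusters contribute to the total spin of each dilated $h$-cube a centered term of variance at most $N^{d+3/2}$. Independently, with probability at least $1/2$, all these terms have modulus at most $N^{d-1/8}$. By \eqref{e-tight} and the choice of $A$, these events, $\cP$ and $\cT$ occur together with probability at least
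\[
\exp\Big(-\Big(\frac{\cF(u)+\delta}{1-2\delta}+o(1)\Big)N^{d-1}\Big).
\]

Suppose that they do. On an $h$-cube where $g>1-\delta/2$ everywhere, the mean of $\sigma^{(k)}$ is at most $o(1)$. Since $\|\sigma^{(k)}/m-w_a\|_{L^1}\le2\delta$, those of these cubes where $w_a=+1$ have total volume at most $2\delta+o(1)$. The same holds, with the opposite sign, for the cubes where $g<\delta/2$ everywhere. On the other cubes $\delta/4\le g\le1-\delta/4$, so they have total volume at most $4\delta$. Hence $\|w_a-u\|_{L^1}\le C\delta$. By \eqref{e-MK}, $\cM_{K_N}/m\in O$ if $\delta$ is small. We let $\delta\to0$.
\end{proof}

\subsection{Upper bound for phase coexistence}

\begin{proof}[Proof of \eqref{e-upper}]
Fix $A>0$ and $0<\delta<1/4$, and let $u=\chi_U\in\BV_A$. We use the blow-up of $U$ at points of $\partial^\star U$, and the derivation and covering theorems of Besicovitch \cite[Chapters 2 and 3]{AFP}. They provide finitely many disjoint closed balls $U^i$, with centers $x_i\in\partial^\star U$ and radii $h_i<1$, such that $u$ differs from $\operatorname{sign}(\n_{x_i}\cdot(x-x_i))$ on a volume at most $\delta^2h_i^d/2$ of $U^i$, and
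\[
\sum_i\alpha_{d-1}h_i^{d-1}\tau(\n_{x_i})\ge\cF(u)-\delta,\qquad\sum_i\alpha_{d-1}h_i^{d-1}\le A+1.
\]
Choose $r_u>0$ with $4r_u\le\delta^2h_i^d$ for all $i$. If the labeling of Lemma \ref{l-label} satisfies $\|a-u\|_{L^1(Q_0)}\le2r_u$, the event of Proposition \ref{p-flat} occurs in every $U^i$. By \eqref{e-cost} and \eqref{e-add}, for $k\ge1/\delta$,
\begin{equation}\label{e-local}
\limsup_NN^{1-d}\log\Psi_N\big(\|a-u\|_{L^1(Q_0)}\le2r_u\big)\le-\cF(u)+C(A+1)\delta.
\end{equation}

Cover the compact set $F\cap\BV_A$ with finitely many open balls of $L^1$, of centers $u_j\in F\cap\BV_A$ and radii $r_{u_j}$. By compactness, for $\eps$ small, every element of $\BV_A$ within $3\eps$ of $F$ lies in one of these balls, and $\eps\le r_{u_j}$ for all $j$. On $\cT\cap\{\cM_{K_N}/m\in F\}$, \eqref{e-MK} then gives $\|a-u_j\|_{L^1(Q_0)}\le2r_{u_j}$ for some $j$. By \eqref{e-tight} and \eqref{e-local}, the left side of \eqref{e-upper} is at most
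\[
-\min\big(c_0A,\ \inf_F\cF-C(A+1)\delta\big).
\]
We let $\delta\to0$ and then $A\to\infty$. This completes the proof of Theorem \ref{t-ldp}.
\end{proof}

\subsection{Proof of Theorem \ref{t-wulff}}

By the Wulff isoperimetric theorem \cite{FM}, the minimizers of $\cF$ among the sets of finite volume at least $\alpha^d$ are the translates of $\alpha\cW$, up to null sets. Note also that $\int\cM_{K_N}=m_{\Lambda_N}+o(1)$.

For $\alpha'>\alpha$ close to $\alpha$, some translate $z+\alpha'\cW$ fits in the unit cube. The event $\mathcal E_N$ occurs whenever $\cM_{K_N}/m$ is close enough to $\chi_{z+\alpha'\cW}$. So \eqref{e-lower} gives the lower bound on $\mu^{J,+}_{\Lambda_N}(\mathcal E_N)$.

On $\mathcal E_N$, for $N$ large, $\cM_{K_N}/m$ lies in the closed set $F_j=\{u:\int u\le1-2\alpha^d+1/j\}$. As $\cF$ has compact level sets, $\inf_{F_j}\cF$ increases to $\inf_{\bigcap F_j}\cF=\cF(\alpha\cW)$. So \eqref{e-upper} gives the first claim.

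Now intersect $F_j$ with the set of profiles at distance at least $\eps/2$ from all the $\chi_{z+\alpha\cW}$ with $z+\alpha\cW\subset[0,1]^d$. The limiting infimum is attained or infinite, so it exceeds $\cF(\alpha\cW)$. This proves the second claim for $K=K_N$, with $\eps/2$ in place of $\eps$. Finally we use \eqref{e-tight} and \eqref{e-MK} with $\eps/12$ and $c_0A>\cF(\alpha\cW)+1$. On $\cT$ they give $\|\cM_K-\cM_{K_N}\|_{L^1}\le m\eps/2$ for fixed $K\ge K_0$, and the claim follows. \qed

\section{Independent couplings}\label{s-iid}

We prove Theorem \ref{t-iid}. By \cite[Corollary 1.9]{W09}, \eqref{e-lowdev} holds at every $\beta$ where $\tau_\beta(\n)$ is left continuous, so only continuity has to be shown.

By sub-additivity, $\tau_\beta(\n)=\inf_kk^{-d}\EE X(\Lambda_k,\ell_{\n})$, and $\cost(\cD)$ is the decreasing limit of $-\log\Phi^{J,w}_{E_n}(\cD)$. So $\tau_\beta(\n)$ is an infimum of continuous non-decreasing functions of $\beta$, and is right continuous. For left continuity we may assume $\tau_\beta(\n)>0$. The null space of $\tau_\beta$ is invariant under lattice symmetries, so surface tension is then positive at $\beta$.

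We show that at $\beta'<\beta$ an interface can be confined to $O(N^{d-1})$ edges, uniformly as $\beta'\to\beta$. Constants $C,c$ now depend only on $d$, $\beta$ and $\PP$. Two points of $\Z^d$ are $*$-adjacent if they are at $\ell^\infty$-distance one.

\subsection{Choice of a scale}

Let $A>0$ be small and $\eps=A^{d/(d-1)}$. Take $h,\eta,k$ as in Proposition \ref{p-tight} and Lemma \ref{l-label}, at inverse temperature $\beta$. Since $\PP$ is ergodic under $k\Z^d$, the proof of Lemma \ref{l-label} works with the grid that has a corner at the origin. Its bound on irregular blocks uses only the DLR equation, so it holds under any boundary condition.

Let $L$ be a large multiple of $k$. Let $\cA_0$ be the event that, at scale $N=L$, either $\mathcal B$ occurs or the irregular blocks cover a volume larger than $\eta$ of $Q_0$. By Proposition \ref{p-tight} and \eqref{e-bc}, with $\PP$-probability tending to one as $L\to\infty$,
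\begin{equation}\label{e-good}
\sup_\pi\Phi^{J,\pi}_{E((-2,3)^d_L)}(\cA_0)\le\exp(-c_0AL^{d-1}/2).
\end{equation}
For $i\in\Z^d$ let $\cA_i$ be the translate of $\cA_0$ by $Li$. Call $i$ \emph{good} if the translate of \eqref{e-good} holds.

For $\beta'\in[\beta/2,\beta]$, passing from $\beta$ to $\beta'$ changes the logarithm of any probability under $\Phi^{J,\pi}_E$ by at most $C(\beta-\beta')|E|$. We take $\beta'$ with $(\beta-\beta')L^d\le1$. Then \eqref{e-good} also holds at $\beta'$, up to a constant factor.

\subsection{Size of the interface}

Let $U$ be the unit ball, $N\gg L$ and $\cD=\cD(U_N,\ell_{\n},0)$. Let $\Gamma_0$ be the set of $i$ such that $L(i+[-2,3]^d)$ meets the boundary of $NU$. It is $*$-connected and has at most $C(N/L)^{d-1}$ elements. Call $i$ \emph{interior} if that cube lies in the interior of $NU$. Let $\Gamma$ be the $*$-component containing $\Gamma_0$ of the set
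\[
\Gamma_0\cup\{i\text{ interior}:\cA_i\text{ occurs}\}.
\]
Put $\nu=\lceil C_1A^{-1}(N/L)^{d-1}\rceil$, with $C_1$ so large that $\nu\ge4|\Gamma_0|$. There are at most $C^\nu$ $*$-connected sets of size at most $\nu$ containing $\Gamma_0$. Goodness has a bounded range of dependence. So for $L$ large, almost surely for $N$ large, each such set of size $\nu$ has at least $\nu/4$ good points outside $\Gamma_0$. We apply the DLR equation to a fixed fraction of them with disjoint cubes:
\[
\Phi^J_{\beta'}(|\Gamma|\ge\nu)\le C^\nu\exp(-cA\nu L^{d-1})\le\tfrac12\Phi^J_{\beta'}(\cD).
\]
The last step holds for $C_1$ large, independently of $A$, and then $L$ large, since $\cost(\cD)\le CN^{d-1}$.

\subsection{Localization}

Let $\omega\in\cD$ with $|\Gamma|<\nu$. Give the label $0$ to irregular blocks. Give a regular block the label $+1$ if its long vertices are joined in $E^+(U_N)$ to the upper side of $\partial U_N$, and $-1$ otherwise. For interior $i$, the translate of $\cS(a,Q_0)$ at scale $L$ occurs. If $\cA_i$ fails, the labeling is thus $(A,\eps)$-tame in $L(i+Q_0)$. By the relative isoperimetric inequality, one label covers all of that cube but a volume $C\eps L^d$. We call it the \emph{sign} of $i$. For $A$ small, two such $i$ that are $*$-adjacent have the same sign.

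Let $\lambda(x)$ be the $\ell^\infty$-distance from $x$ to $\bigcup_{i\in\Gamma}(Li+\Lambda_L)$, and consider integers $r\in[L/4,L/2]$. A vertex of $U_N$ with $\lambda=r+1$ lies in some $Li+\Lambda_L$ where $i$ is interior, outside $\Gamma$ and $*$-adjacent to $\Gamma$. So $\cA_i$ fails, and we give the vertex the sign of $i$.

The set $\{\lambda\le r\}$ is connected. Therefore each finite component of $\{\lambda>r\}$ has a $*$-connected inner vertex boundary \cite[Lemma 2.1]{DP}. For the components within $U_N$, the sign is constant on this boundary.

Consider the edges of $E^+(U_N)$ from $\{\lambda=r\}$ to $\{\lambda=r+1\}$. Let $F$ consist of those that lie in some $E^+(B)$ with $a(B)$ different from the sign of their second end. By averaging we can choose $r$ so that $|F|\le C\eps\nu L^{d-1}$. Let $S^+$ be the upper side of $\partial U_N$, together with the second ends of sign $+1$ of those edges that are not in $F$. Define $S^-$ likewise. Let $\cD'$ be the event that $S^+$ and $S^-$ are not joined by open edges of $E^+(U_N)$ having an end in $\{\lambda\le r\}$.

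We have $\omega\in\cD'$. Indeed, a path between the two sides of $\partial U_N$ is excluded by $\cD$. Any other path from $S^+$ to $S^-$ has diameter at least $L/4$, so its ends are long, and this contradicts $\cD$ or the definition of the labels.

Conversely, $\cD'\cap\{F\text{ is closed}\}\subset\cD$. When $F$ is closed, an open path enters and leaves each component of $\{\lambda>r\}$ through two vertices of $S^+$ or two vertices of $S^-$. So a path violating $\cD$ contains a piece violating $\cD'$.

The pair $(\cD',F)$ is determined by $\Gamma$, $r$, the signs of the $*$-neighbors of $\Gamma$, and the choice of $F$ among $C\nu L^{d-1}$ edges. For $L$ and $N$ large it takes at most $\exp(C\eps\log(1/\eps)\nu L^{d-1})$ values. One of these pairs therefore satisfies
\begin{equation}\label{e-loc}
\cost_{\beta'}(\cD')\le\cost_{\beta'}(\cD)+C\eps\log(1/\eps)\,\nu L^{d-1},\qquad
\cost_\beta(\cD)\le\cost_\beta(\cD')+C\eps\nu L^{d-1}.
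\end{equation}

\subsection{Change of temperature}

We apply Lemma \ref{l-bc} at $\beta$ to $\cD'$, with $W=\{\lambda\le L\}$, $W'=\{\lambda\le4L\}$ and $M=L$. Note that $|W'|\le C\nu L^d$. We choose $j$, $s$ and $R$ large, in this order and depending on $\eps$ but not on $L$. The $\rho_R(e)$ are bounded, have a finite range of dependence and have small mean by \eqref{e-rho}. Hoeffding's inequality and a union bound over the $C^\nu$ choices of $\Gamma$ show that, for $L$ large and almost surely for $N$ large, $s\sum_{E(W')}\rho_R(e)\le\eps\nu L^d$ for all these choices. The bound of Lemma \ref{l-bc} is then at most $C\eps\nu L^{d-1}$. Hence
\begin{align*}
\cost_\beta(\cD')&\le-\log\Phi^{J,w}_{E(W'),\beta}(\cD')\le-\log\Phi^{J,f}_{E(W'),\beta}(\cD')+C\eps\nu L^{d-1}\\
&\le\cost_{\beta'}(\cD')+C(\beta-\beta')\nu L^d+C\eps\nu L^{d-1}.
\end{align*}
We combine this with \eqref{e-loc}, divide by $N^{d-1}$ and use Proposition \ref{p-X} (iii):
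\[
\tau_\beta(\n)\le\tau_{\beta'}(\n)+\frac CA\Big(\eps\log\frac1\eps+(\beta-\beta')L\Big).
\]
Let $\beta'\to\beta$ and then $A\to0$. Since $\eps/A=A^{1/(d-1)}$, left continuity follows. \qed

\end{document}
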